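# Contraction of hybrid systems by pigeonhole: a short proof of the Burden–Coogan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burden and Coogan bound the distance between executions of a hybrid system in terms of matrix measures and saltation matrices. Their proof rests on a variational equation for the hybrid flow. We give a short, self-contained proof that does not use this equation. Executions form a separable metric space, so in any family of them only countably many are isolated. A non-isolated execution can be compared with its neighbours by Taylor's formula and Grönwall's inequality. We also make explicit a length convention without which the original statement is false.

## 1. The theorem

We use the setting of [1]. The state space $D=\coprod_j D_j$ is a finite disjoint union of normed spaces $D_j=\mathbb R^{n_j}$, called modes. We write $|\cdot|$ for their norms, $\|\cdot\|$ for induced norms, and
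$$\mu(A)=\lim_{h\downarrow0}\frac{\|I+hA\|-1}{h}.$$
An execution follows $\dot x=F_j(t,x)$ in $D_j$ until it meets the guard $G\subset D$, where it is reset by $R:G\to D$. Put $G_{jj'}=G\cap D_j\cap R^{-1}(D_{j'})$.

Let $M$ be the quotient of $D$ that identifies each $x\in G$ with $R(x)$. A path $\gamma:[0,1]\to D$ is *admissible* if it is continuous in $M$ and consists of a finite or infinite sequence of continuous, piecewise differentiable pieces, joined by jumps between identified points. Let $\Gamma(\xi,\zeta)$ be the set of admissible paths from $\xi$ to $\zeta$. Length and intrinsic distance are
$$L(\gamma)=\int_0^1|\gamma'(r)|\,dr,\qquad d(\xi,\zeta)=\inf_{\gamma\in\Gamma(\xi,\zeta)}L(\gamma).$$

The assumptions of [1] are as follows.

* **A1.** $R(G)\cap G=\emptyset$.
* **A2.** Every initial time and state has a unique right-continuous execution, defined for all later times. An initial state in $G$ is reset at once.
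* **A3.** Each $F_j$ is smooth.
* **A4.** No execution has infinitely many resets in finite time.
* **A5.** If $G_{jj'}\neq\emptyset$, there is a $C^1$ function $g=g_{jj'}$ on $D_j$ with $Dg\ne0$ and $G_{jj'}\subseteq\{g\le0\}\subseteq G$. On $G_{jj'}$, the reset agrees with a $C^1$ map $\{g\le 0\}\to D_{j'}$, whose derivative we call $DR$.
* **A6.** $Dg_{jj'}(x)F_j(t,x)<0$ for $x\in G_{jj'}$ and $t\ge0$.
* **A7.** The flow maps admissible paths to admissible paths.

Let $\phi_t(x)$ be the state at time $t$ of the execution started from $x$ at time $0$. Thus $\phi_0$ equals $R$ on $G$ and the identity elsewhere. The values of $\phi_t$ lie outside $G$, and
$$\phi_t\circ\phi_0=\phi_0\circ\phi_t=\phi_t.$$

The saltation matrix at $x\in G_{jj'}$ is
$$\Xi(t,x)=DR(x)+\frac{\big(F_{j'}(t,R(x))-DR(x)F_j(t,x)\big)\,Dg(x)}{Dg(x)F_j(t,x)}.$$
The contraction hypotheses are that, for some $c\in\mathbb R$ and all $t\ge0$,
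$$\mu(D_xF_j(t,x))\le c\quad\text{for all } j \text{ and } x\in D_j\setminus G,\tag{H1}$$
$$\|\Xi(t,x)\|\le1\quad\text{for all }x\in G.\tag{H2}$$
Theorem 1 of [1] asserts that
$$d(\phi_T(\xi),\phi_T(\zeta))\le e^{cT}d(\xi,\zeta)\qquad\text{for all }T\ge0\text{ and }\xi,\zeta\in D.\tag{1}$$

**The length convention.** In [1], $L$ is treated as a length of paths in $M$. However, $\gamma$ and $\phi_0\circ\gamma$ represent the same path in $M$ and can have different lengths. The central estimate in [1], taken at time $0$ and integrated, says that
$$L(\phi_0\circ\gamma)\le L(\gamma)\quad\text{for every admissible }\gamma.\tag{Z}$$
This does not follow from the hypotheses, and without it (1) can fail (§4.1). The trouble is confined to the states strictly beyond a switching surface,
$$N=\bigcup_{j,j'}\{x\in G_{jj'}:g_{jj'}(x)<0\},$$
which no execution reaches after its start. The ambiguity disappears if each path in $M$ is measured on its unique representative outside $G$:
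$$d_0(\xi,\zeta)=\inf_{\gamma\in\Gamma(\xi,\zeta)}L(\phi_0\circ\gamma).$$

**Theorem 1.** *Assume A1–A7, (H1) and (H2).*

*(a) Inequality (1) holds with $d_0$ in place of $d$.*

*(b) It holds for $d$ itself whenever (Z) holds.*

*(c) Condition (Z) holds if $\|DR\|\le1$ on $N$.*

Part (a) uses exactly the hypotheses of [1]. Part (b) covers every system for which the central estimate of [1] is true. The proof is unchanged if the modes are subsets of $\mathbb R^{n_j}$, as [1] also allows. If the modes end at the switching surfaces, then $N=\emptyset$ and (1) holds as printed.

## 2. Previous proofs and what is new

The theorem is due to Burden and Coogan [1], with the distance taken from [3]. As in smooth contraction theory [4], they transport a path by the flow and bound its length. The essential input is their Proposition 2, which says that the tangent to the path satisfies a variational equation with saltation jumps. It is stated there without proof, with a reference to work of Aizerman and Gantmacher.

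Burden, Libby and Coogan [2] prove that proposition and allow time-dependent guards and resets. They use differentiable dependence of ODE solutions on initial states and times, differentiable time-of-impact maps, and a chain rule through each impact. They also add an assumption (their Assumption 2.4) that the mode sequence is locally constant on an open set of path parameters of full measure. This addresses a real difficulty: where guards meet, nearby initial states can follow different mode sequences.

We know of no other proof of the general theorem. The regularization method of [5] concerns Filippov systems, which have no state jumps.

**The new step is Lemma 1 below.** We do not show that all nearby executions resemble a given one. A single sequence of such executions suffices, and separability supplies it outside a countable set. Compared with [1, 2], this removes:

* the variational equation for the hybrid flow;
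* every theorem on continuous or differentiable dependence on initial data;
* time-of-impact maps and the implicit function theorem;
* the assumption on mode sequences.

Intersecting guards and resets at the final time need no separate treatment. Nor do we need a locally uniform bound on the number of resets.

The two local estimates in Lemma 2 are classical. One is the logarithmic-norm inequality of Dahlquist, Lozinskii and Coppel. The other is the first-order computation behind the saltation matrix [6], presented in [7, §III-B]. We prove both. Section 3 is the entire proof of Theorem 1.

## 3. The proof

Fix $T\ge0$. By A4, the execution from $x\in D$ on $[0,T]$ has a finite *record*, consisting of:

* its modes $j_0,\dots,j_k$;
* its reset times $0\le s_1<\dots<s_k\le T$;
* its arcs $x_i:[s_i,s_{i+1}]\to D_{j_i}$, where $s_0=0$ and $s_{k+1}=T$.

Here $x_0(0)=x$ and $x_k(T)=\phi_T(x)$. The first and last arcs may be single points. Extend each arc continuously to $[0,T]$ by constants. We say that records *converge* if they have the same mode sequence, their reset times converge, and their arcs converge uniformly.

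**Lemma 1 (pigeonhole).** *Let $E\subseteq[0,1]$ and let $\gamma:E\to D$ be any map. For all but countably many $r\in E$, there is a sequence $r_n\to r$ in $E\setminus\{r\}$ such that the records of $\gamma(r_n)$ converge to that of $\gamma(r)$.*

*Proof.* There are countably many finite mode sequences. For each of them, the tuples ($r$, reset times, arcs) form a subset of the separable metric space
$$[0,1]\times[0,T]^k\times\prod_{i=0}^kC([0,T],\mathbb R^{n_{j_i}}).$$
Such a subset has only countably many isolated points. ∎

**Lemma 2 (comparison).** *Let $x,y^1,y^2,\ldots\notin N$, and suppose the records of $y^n$ converge to that of $x$. Then*
$$|\phi_T(y^n)-\phi_T(x)|\le(e^{cT}+o(1))\,|y^n-x|.$$
*The same holds if all these states lie in $N$ and $\|DR(x)\|\le1$.*

*Proof.* All asymptotics refer to $n\to\infty$, and we suppress $n$. Let $y_i$ and $\tilde s_i$ be the arcs and reset times of $y^n$, and put $e_i=y_i-x_i$. Let $[a_i,b_i]$ be the *window* with endpoints $s_i$ and $\tilde s_i$. For large $n$ the windows are disjoint and in order. Put $b_0=0$ and $a_{k+1}=T$.

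*Between windows.* On $(b_i,a_{i+1})$ both executions follow $F_{j_i}$, so
$$\dot e_i=A(t)e_i,\qquad A(t)=\int_0^1D_xF_{j_i}(t,x_i+\theta e_i)\,d\theta.$$
Since $x_i(t)\notin G$ and $e_i\to0$ uniformly, (H1) gives $\mu(A(t))\le c+o(1)$ uniformly in $t$. By the definition of $\mu$, the right derivative of $|e_i|$ is at most $\mu(A)|e_i|$. Grönwall's inequality gives
$$|e_i(a_{i+1})|\le e^{(c+o(1))(a_{i+1}-b_i)}\,|e_i(b_i)|.\tag{2}$$

*Across a window.* Let $p=x_{i-1}(s_i)$ and $q=y_{i-1}(\tilde s_i)$ be the two points being reset. Both lie in $G_{j_{i-1}j_i}$; let $g$ be its guard function. Put
$$\delta=q-p,\qquad h=\tilde s_i-s_i,\qquad \rho=|\delta|+|h|\to0.$$
Suppose first that the initial states are outside $N$. Then $g(p)=g(q)=0$. Indeed, $g\le0$ at both points, and each is either an initial state or a limit of points outside $G$, where $g>0$. With derivatives taken at $p$, it follows that
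$$Dg\,\delta=o(\rho).\tag{3}$$

Write $F^-=F_{j_{i-1}}(s_i,p)$ and $F^+=F_{j_i}(s_i,R(p))$. Within the window, each execution has velocity $F^-+o(1)$ before its own reset and $F^++o(1)$ after it. So, whichever resets first, the separations $e^-=e_{i-1}(a_i)$ and $e^+=e_i(b_i)$ satisfy
$$e^-=\delta-hF^-+o(\rho),\qquad e^+=DR\,\delta-hF^++o(\rho).\tag{4}$$
The definition of $\Xi=\Xi(s_i,p)$ gives $\Xi F^-=F^+$ and, by (3), $\Xi\delta=DR\,\delta+o(\rho)$. Hence
$$e^+=\Xi e^-+o(\rho).$$

By (3) and (4), $Dg\,e^-=-h\,Dg\,F^-+o(\rho)$. Since $Dg\,F^-\ne0$ by A6, first $|h|$ and then $|\delta|$ are bounded by $O(|e^-|)+o(\rho)$. Thus $\rho=O(|e^-|)$, and (H2) gives
$$|e^+|\le(1+o(1))\,|e^-|.\tag{5}$$

If instead the initial states lie in $N$, only the first window changes. It is $\{0\}$, and $e^+=DR(x)e^-+o(|e^-|)$ again gives (5).

Multiply the $k+1$ estimates (2) and the $k$ estimates (5). Since $k$ is fixed and the lengths of the windows tend to $0$, the lemma follows. ∎

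**Proof of Theorem 1.** Let $\gamma$ be admissible. By A7, so is $\psi=\phi_T\circ\gamma$. Apply both lemmas with $E=\{r:\gamma(r)\notin N\}$. For all but countably many $r\in E$ we obtain $r_n\to r$, $r_n\ne r$, with
$$|\psi(r_n)-\psi(r)|\le(e^{cT}+o(1))\,|\gamma(r_n)-\gamma(r)|.$$
Both paths are differentiable almost everywhere. Dividing by $|r_n-r|$ gives
$$|\psi'(r)|\le e^{cT}|\gamma'(r)|\quad\text{for almost every }r\in E.\tag{6}$$

Apply (6) to the admissible path $\phi_0\circ\gamma$, which avoids $N$, and integrate:
$$L(\phi_T\circ\gamma)\le e^{cT}L(\phi_0\circ\gamma).\tag{7}$$
For $\gamma\in\Gamma(\xi,\zeta)$, the left side bounds both the $d$-distance and the $d_0$-distance from $\phi_T(\xi)$ to $\phi_T(\zeta)$. Taking the infimum over $\gamma$ proves (a) and (b).

If $\|DR\|\le1$ on $N$, the derivation of (6) also applies to $E=\{r:\gamma(r)\in N\}$. Then (6) holds almost everywhere on $[0,1]$, and integrating it with $T=0$ proves (c). ∎

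## 4. Complements

Nothing in this section is needed for Theorem 1. We will use one elementary fact. If $u:D\to\mathbb R$ is $K$-Lipschitz on each mode, with $K>0$, and $u\circ R=u$ on $G$, then
$$|u(\xi)-u(\zeta)|\le K\,d(\xi,\zeta).\tag{8}$$
Indeed, $u$ descends to a continuous function on $M$, so it is continuous along an admissible path. On each piece of the path it changes by at most $K$ times the length of that piece.

### 4.1 The length convention cannot be omitted

Take $D_1=D_2=\mathbb R$ with the usual norm, and set
$$F_1=F_2=1,\qquad G=D_1,\qquad g_{12}(x)=-e^x,\qquad R(x)=\sinh x\in D_2.$$
Assumptions A1–A6 are immediate. Assumption A7 holds because each flow map takes values in $D_2$, is smooth on each mode, and agrees on identified points. Also $D_xF_j=0$ and $\Xi=\cosh x+(1-\cosh x)=1$. So (H1) and (H2) hold with $c=0$.

For $a,b\in D_2$ we have
$$d(a,b)=|\operatorname{arsinh}a-\operatorname{arsinh}b|.$$
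A path through $D_1$ gives the upper bound. The lower bound is (8), with $u$ equal to the identity on $D_1$ and to $\operatorname{arsinh}$ on $D_2$. For the points $-2,0\in D_2$, this gives
$$d(\phi_1(-2),\phi_1(0))=2\operatorname{arsinh}1>\operatorname{arsinh}2=d(-2,0).$$
Thus (1) fails if paths may take arbitrary shortcuts through $N$. On $N$, the initial reset acts on tangent vectors by $DR$, whereas Proposition 2 of [1] uses $\Xi$.

### 4.2 Continuity can replace A7

Assumption A7 requires differentiability of all transported paths. The same two lemmas show that continuity is enough.

**Theorem 2.** *Let $D_j=\mathbb R^{n_j}$. Assume A1–A6, (H1), (H2), and $\|DR\|\le1$ on $N$. Then (1) holds at a given time $T$ if and only if $\phi_T$, as a map into $(D,d)$, is continuous along every line segment in every mode.*

*Proof.* Necessity follows from $d(x,y)\le|x-y|$ within a mode.

For sufficiency we use the level-set argument from Zygmund's monotonicity lemma [8, Ch. VI]. Take $x,y$ in one mode and $K>e^{cT}$. Put
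$$\gamma(r)=x+r(y-x),\qquad f(r)=d\big(\phi_T(x),\phi_T(\gamma(r))\big)-Kr|y-x|.$$
The function $f$ is finite and continuous, and $f(0)=0$.

Suppose $f(1)>0$. Let $E$ consist of the first points at which $f$ attains each level in $(0,f(1))$. Then $E$ is uncountable and $f$ is strictly increasing on $E$. By the triangle inequality, all distinct $r,\tilde r\in E$ satisfy
$$d\big(\phi_T(\gamma(r)),\phi_T(\gamma(\tilde r))\big)>K|\gamma(r)-\gamma(\tilde r)|.$$
Pass to an uncountable subset of $E$ on which $\gamma$ is always in $N$ or never in $N$. Lemmas 1 and 2 give a pair violating this inequality.

Hence $f(1)\le0$. Letting $K\downarrow e^{cT}$ gives $d(\phi_T(x),\phi_T(y))\le e^{cT}|x-y|$. Now apply (8), with constant $e^{cT}$, to
$$u(z)=\min\{m,\ d(\phi_T(\xi),\phi_T(z))\},$$
and let $m\to\infty$. ∎

### 4.3 Time-dependent guards and resets

In the setting of [2], $g$ and $R$ also depend on time. Define $N$ using the guards at time $0$. In Lemma 2, relation (3) becomes $D_xg\,\delta+hD_tg=o(\rho)$, and the formula for $e^+$ in (4) gains the term $hD_tR$. Therefore
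$$D_xg\,e^-=-h\,(D_tg+D_xg\,F^-)+o(\rho),$$
$$e^+=D_xR\,e^--h\,(F^+-D_xR\,F^--D_tR)+o(\rho).$$
Transversality in [2] says that $D_tg+D_xg\,F^-<0$, so again $\rho=O(|e^-|)$. Eliminating $h$ gives $e^+=\Xi e^-+o(|e^-|)$, with the saltation matrix of [2]. The rest of the proof is unchanged. Hence the length estimate (7) holds in that setting too, without Assumption 2.4 of [2].
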